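# Sharp conditions for the optimality of slabs for the principal eigenvalue with indefinite weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimize the positive principal Neumann eigenvalue of a weight equal to $\kappa$ on a favorable set of prescribed volume and to $-1$ elsewhere, in a cylinder $(0,L)\times D$ of any dimension. From computations in rectangles, Kao, Lou and Yanagida conjectured that a flat slab at one end is optimal exactly when the volume exceeds a threshold. We prove that this threshold exists, for every cross-section $D$ and for all pairs $(\kappa,L)$ with $\kappa\ge1$ outside a bounded set. The proof rests on a dimension-free criterion: slabs are the only minimizers as soon as the spectral gap of $D$ exceeds a number determined by two one-parameter families of ordinary differential systems. This number is optimal in dimension at least three, and we bound it explicitly for all parameters.

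**AMS classification:** 49Q10, 35P15, 49R05, 92D25.

## 1. Introduction: indefinite weights in cylinders

### 1.1. The optimal design problem

Let $\Omega\subset\mathbb R^N$ be a bounded Lipschitz domain and $\kappa>0$. For $E\subset\Omega$, put $m_E=\kappa\mathbb 1_E-\mathbb 1_{\Omega\setminus E}$. If $0<|E|<|\Omega|/(1+\kappa)$, the problem
$$-\Delta u=\lambda m_Eu\ \text{ in }\Omega,\qquad \partial_nu=0\ \text{ on }\partial\Omega$$
has exactly one positive eigenvalue with a positive eigenfunction, namely
$$\lambda(E)=\min\left\{\frac{\int_\Omega|\nabla u|^2}{\int_\Omega m_Eu^2}:\ u\in H^1(\Omega),\ \int_\Omega m_Eu^2>0\right\}.$$

> **Optimal favorable set.** Given $c\in(0,\frac1{1+\kappa})$, find the sets realizing
> $$\lambda^*(c)=\min\{\lambda(E):\ |E|=c|\Omega|\}.\tag{P}$$

Sets are identified when they agree almost everywhere. We take $N\ge2$ and
$$\Omega=(0,L)\times D,$$
where $D\subset\mathbb R^{N-1}$ is a bounded Lipschitz domain, and write points as $(x,y)$. We denote by $k_D^2$ the first nonzero Neumann eigenvalue of $D$, and set $w=cL$, $d=L-w$.

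The *slabs* are the sets $(0,w)\times D$ and $(d,L)\times D$. Their eigenvalue $\lambda_0$ is the least positive root of
$$\sqrt\kappa\,\tan\big(w\sqrt{\kappa\lambda_0}\big)=\tanh\big(d\sqrt{\lambda_0}\big).$$
Kao, Lou and Yanagida [8] studied their local optimality. They conjectured that in a rectangle there is a critical volume, above which the slabs solve (P) and below which the solution is a rounded set at a corner.

### 1.2. New results

Our main goal is the existence of this threshold (Theorem 3). We reach it through two results on global optimality.

The **first result** reduces the question to one dimension. For $h\in[0,L]$, let
$$W_h=\lambda_0\big(\kappa\mathbb 1_{(0,h)}-\mathbb 1_{(h,L)}\big),\qquad Q_h(f)=\int_0^L\big(f'^2-W_hf^2\big).$$
Given $0\le h_1<w<h_2\le L$, define $p_1,p_2>0$ by $p_1+p_2=1$ and $p_1h_1+p_2h_2=w$. For $u_1,u_2\in H^1(0,L)$, set
$$\mathcal Q_k(u_1,u_2)=p_1Q_{h_1}(u_1)+p_2Q_{h_2}(u_2)+k^2p_1p_2\int_0^L(u_1-u_2)^2 .$$
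We call $(h_1,h_2)$ an *end pair* if $h_1=0$ or $h_2=L$, and define
$$k_*=\inf\{k>0:\ \mathcal Q_k\ge0\text{ for every end pair}\}.$$
By scaling, $Lk_*$ depends only on $\kappa$ and $c$.

**Theorem 1.** *Let $\kappa>0$ and $c\in(0,\frac1{1+\kappa})$.*

1. *If $k_D\ge k_*$, the slabs solve (P). If $k_D>k_*$, they are the only solutions.*
2. *If $N\ge3$ and $0<k<k_*$, there is a cross-section with $k_D=k$ for which the slabs do not solve (P).*

Thus $k_D\geq k_*$ is the best possible condition in terms of the spectral gap. It involves neither the dimension nor the shape of $D$.

The **second result** makes the criterion explicit.

**Theorem 2.** *For all $\kappa>0$ and $c\in(0,\frac1{1+\kappa})$,*
$$k_*^2w^2\le\arctan^2\frac1{\sqrt\kappa}+\max\Big\{9,\ 3c\Big(1+\frac1\kappa\Big)^2\Big\},\qquad k_*\le\frac{100}{\min\{w,d\}}.$$
*In particular, if $\kappa\ge1$ and $k_Dw\ge\pi$, the slabs are the only solutions of (P). For every $\kappa$ and every $D$, they are not solutions if $k_Dw\le3/5$.*

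The **third result** shows that exactly one transition occurs between these two regimes.

**Theorem 3.** *Given $D$ and $\kappa_1>0$, there is $L_0$ with the following property. For all $L\ge L_0$ and $\kappa\ge\kappa_1$, there is $c_*\in(0,\frac1{1+\kappa}]$ such that, for $c\in(0,\frac1{1+\kappa})$:*

- *if $c>c_*$, the slabs are the only solutions of (P);*
- *if $c=c_*$, the slabs are solutions;*
- *if $c<c_*$, no solution is of the form $I\times D$.*

*There is also $\kappa_0=\kappa_0(D)$ such that the same holds for every $L>0$ when $\kappa\ge\kappa_0$.*

When $\kappa\ge1$, Theorem 2 locates the threshold:
$$\min\Big\{\frac3{5k_DL},\frac1{1+\kappa}\Big\}\le c_*\le\frac\pi{k_DL}.$$
The length $L_0$ cannot be chosen independently of $\kappa_1$, because for small $\kappa$ the slabs lose optimality a second time (Section 6.3).

Two parts of the conjecture of [8] are not settled here. We do not determine the shape of the solutions for $c<c_*$. For each $D$, a bounded set of pairs $(\kappa,L)$ with $\kappa\geq1$ also remains open, and it includes the square with moderate $\kappa$.

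Section 2 recalls earlier work and some standard facts. Sections 3, 4 and 5 prove Theorems 1, 2 and 3. Section 6 treats convex cross-sections, orthotopes and periodic environments.

## 2. Preliminaries and state of the art

### 2.1. Biological model and earlier work

A population governed by $u_t=\Delta u+\omega u(m_E-u)$ with no-flux conditions persists if and only if $\omega>\lambda(E)$. Problem (P), which goes back to Cantrell and Cosner [4], therefore asks for the best layout of a given amount of habitat. Orthotopes are of special interest because they describe periodic landscapes [2, 16].

Lou and Yanagida [12] solved (P) for $N=1$. Lamboley, Laurain, Nadin and Privat [10] solved the one-dimensional problem with Robin conditions and proved that balls are almost never optimal when $N\ge2$. In cylinders, solutions are monotone in $x$ [1]. Their shape has been described in the limits of small volume [6, 14] and of a very hostile environment [13]. For the regularity of the free boundary in problems of this type, see [5].

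Slabs appear in the computations of [7, 8, 10, 16]. The analysis of [8] concerns their local optimality, and we know of no published proof of the threshold. Related thresholds are known for Schrödinger ground states on $\mathbb R^n\times M$ [17] and for torsion optimizers in infinite cylinders [11]. Those arguments have an exact scaling at their disposal. In a finite cylinder scaling changes the length, and Section 5 measures this effect.

### 2.2. Standard facts

**(F1)** Problem (P) has solutions, and each is a superlevel set $\{u>t\}$ of its positive eigenfunction [10, 12]. By comparison and the compactness of $H^1\subset L^2$, the function $\lambda^*$ is continuous and strictly decreasing, and tends to $+\infty$ as $c\to0$.

**(F2)** For $N=1$ the solutions are exactly $(0,w)$ and $(d,L)$ [12].

**(F3)** The nonincreasing rearrangement on $(0,L)$ is an $L^2$ contraction, does not increase $\int f'^2$, and satisfies the Hardy–Littlewood inequality [3, 9]. Applied in $x$ for each $y$, it therefore increases neither $\int u_x^2$ nor $\int|\nabla_yu|^2$.

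We write $\langle\cdot\rangle$ for the average over $D$, and put $\bar u=\langle u\rangle$ and
$$\mathcal E_E(u)=\Big\langle\int_0^L\big(|\nabla u|^2-\lambda_0m_Eu^2\big)\,dx\Big\rangle .$$
Then $\lambda(E)\ge\lambda_0$ if and only if $\mathcal E_E\ge0$ on $H^1(\Omega)$.

### 2.3. The eigenfunction of the slab

Set $\alpha=\kappa\lambda_0$ and $\mu=\alpha+\lambda_0$. Let $U$ be the positive Neumann solution of $-U''=W_wU$ with $U(w)=1$. It is decreasing, and
$$P:=-U'(w)=\sqrt\alpha\tan(\sqrt\alpha\,w)=\sqrt{\lambda_0}\tanh(\sqrt{\lambda_0}\,d).$$
Consequently
$$\sqrt\alpha\,w<\arctan\kappa^{-1/2}<\frac\pi2,\qquad \alpha w\le P\le\lambda_0d,\qquad Q_w(f)=\int_0^LU^2\big((f/U)'\big)^2\ge0.\tag{1}$$
The function $-U'/U$ is at least $\alpha x$ on $(0,w)$. By concavity it is at least $P(L-x)/d$ on $(w,L)$. Integrating $(-U'/U)'=W_w+(U'/U)^2$ gives
$$\lambda_0d-\alpha w=\int_0^L(U'/U)^2\ge\frac{\alpha^2w^2L}3.\tag{2}$$

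## 3. Reduction to two columns (Proof of Theorem 1)

Fix $k>\sqrt\alpha$ and define $k_1,k_2>0$ by $k_1^2=k^2-\alpha$ and $k_2^2=k^2+\lambda_0$, so that $k_2^2-k_1^2=\mu$. Let
$$R_h=\big(-\partial_x^2+k^2-W_h\big)^{-1},$$
with Neumann conditions. This operator is compact, self-adjoint and positivity improving on $L^2(0,L)$, and is norm continuous in $h$. For a probability measure $\nu$ on $[0,L]$ with mean $w$, let $M_\nu=k^2\int R_h\,d\nu(h)$, and set
$$\Lambda=\max_\nu\|M_\nu\|.$$
The maximum is attained by weak compactness. By (1), $\|M_{\delta_w}\|=1$.

### Part 1: relaxation

**Lemma 1.** *Suppose $\Lambda\le1$. Then $\mathcal Q_k\ge0$ for every pair. Moreover, for every $D$, every $E$ with $|E|=c|\Omega|$ and every $u\in H^1(\Omega)$,*
$$\Big\langle\int_0^L\big(u_x^2+k^2(u-\bar u)^2-\lambda_0m_Eu^2\big)\Big\rangle\ge0.\tag{3}$$

*Proof.* Minimizing the left side over $f$ gives
$$Q_h(f)+k^2\|f-v\|^2\ge k^2\|v\|^2-k^4(v,R_hv),\tag{4}$$
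with equality for $f=k^2R_hv$. The average of the right side with respect to $\nu$ is $k^2(v,v-M_\nu v)\ge0$. Taking $\nu=p_1\delta_{h_1}+p_2\delta_{h_2}$ and $v=p_1u_1+p_2u_2$ proves the first claim.

For (3), note that $\langle\|u-\bar u\|^2\rangle$ is half the average of $\|u(\cdot,y)-u(\cdot,y')\|^2$ over $D\times D$. Replace $u$ by the nonincreasing rearrangement of $|u|$ in $x$. Replace $E$ by $\{x<h(y)\}$, where $h(y)$ is the length of the section of $E$ above $y$. By (F3), the left side of (3) does not increase. Now average (4), with $v=\bar u$ and $\nu$ the distribution of $h$. ∎

### Part 2: at most one interior height is extremal

Let $v$ be positive, continuous and nonincreasing on $[0,L]$. Define
$$u_h=k^2R_hv,\qquad \Gamma(h)=k^2(v,u_h),\qquad \sigma(h)=u_h(h),\qquad g(h)=-u_h'(h).$$
The resolvent identity gives
$$\Gamma(h')-\Gamma(h)=\mu\int_h^{h'}u_hu_{h'},\qquad\text{hence}\qquad\Gamma'=\mu\sigma^2.\tag{5}$$
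Put $n_1=k_1\tanh(k_1h)$, $n_2=k_2\tanh(k_2(L-h))$ and $n=n_1+n_2$. The next lemma is the key point of the proof.

**Lemma 2.** *We have $\sigma'=\mu\sigma/n-g$. An affine function lying above $\Gamma$ on $[0,L]$ touches it at no more than one point of $(0,L)$.*

*Proof.* Test the equation for $u_h$ against $\cosh(k_1x)$ on $(0,h)$ and against $\cosh(k_2(L-x))$ on $(h,L)$. This gives
$$n_1\sigma+g=k^2\int_0^h\frac{\cosh k_1x}{\cosh k_1h}\,v\,dx,\qquad n_2\sigma-g=k^2\int_h^L\frac{\cosh k_2(L-x)}{\cosh k_2(L-h)}\,v\,dx .$$
Differentiate in $h$, using $n_1'=k_1^2-n_1^2$ and $n_2'=n_2^2-k_2^2$:
$$n_1\sigma'+g'=k^2v-k_1^2\sigma-n_1g,\qquad n_2\sigma'-g'=-k^2v+k_2^2\sigma-n_2g .$$
The sum of these identities is the formula for $\sigma'$. In particular $\sigma\in C^2$.

At a critical point of $\sigma$ we have $g=\mu\sigma/n$, and the first identity gives $g'$. Since $n'=-\mu+n(n_2-n_1)$, we obtain there
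$$\sigma''=\Theta\sigma-k^2v,\qquad\text{where}\quad \Theta=k_1^2+\mu\Big(\frac{3n_1}n-1+\frac\mu{n^2}\Big).\tag{6}$$

We claim that $\Theta$ is strictly increasing. Indeed,
$$\frac{n^3}\mu\,\Theta'=3n\,(n_1'n_2-n_1n_2')-2\mu n',\qquad n_1'>0>n_2'.$$
If $n'\le0$, the right side is positive. If $n'>0$, then $n_2^2>\mu+n_1^2$ and $n'<n_1'$, so the right side is at least $n_1'(3nn_2-2\mu)>0$.

Suppose an affine function $A\ge\Gamma$ touches $\Gamma$ at two points $h_1<h_2$ of $(0,L)$. Then $(\Gamma-A)'=\mu\sigma^2-A'$ vanishes at both. Either it vanishes throughout $(h_1,h_2)$, or it takes a negative value before a minimum point of $\Gamma-A$ and a positive value after it. In both cases $\sigma$ has a local minimum $h'$ and a local maximum $h''$ with
$$h_1<h'<h''<h_2,\qquad\sigma(h')\le\sigma(h'').$$
By (6), $0<k^2v(h')\le\Theta(h')\sigma(h')<\Theta(h'')\sigma(h'')\le k^2v(h'')$. This contradicts the monotonicity of $v$. ∎

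**Proposition 1.** *Suppose $\Lambda>1$. Then there are an end pair $(h_1,h_2)$ and a positive, continuous, nonincreasing function $v$ such that:*

- *$p_1u_{h_1}+p_2u_{h_2}=\Lambda v$, and all the functions $u_h$ are nonincreasing;*
- *an affine function lies above $\Gamma$ and touches it at $h_1$ and $h_2$;*
- *$\mathcal Q_k(u_{h_1},u_{h_2})<0$.*

*Proof.* Each $R_h$ preserves the cone of nonnegative nonincreasing functions. Indeed, if $f$ is in this cone and $u=R_hf$, then $\phi=-u'$ vanishes at $0$ and $L$ and satisfies
$$-\phi''+(k^2-W_h)\phi=-f'+\mu u(h)\delta_h\ge0.$$
Let $\nu$ be a maximizing measure. The principal eigenfunction $v$ of $M_\nu$ is the limit of the normalized iterates $M_\nu^j1$, so it belongs to the cone.

Among probability measures with mean $w$, the measure $\nu$ maximizes $\int\Gamma\,d\nu$, and the maximum is $k^2\Lambda\|v\|^2$. This maximum is the value at $w$ of the concave envelope of $\Gamma$. A supporting line $A$ of the envelope at $w$ lies above $\Gamma$ and touches it on the support of $\nu$.

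The line does not touch $\Gamma$ at $w$, because $\Gamma(w)\le k^2\|v\|^2$. So there are contact points $h_1<w<h_2$, and they form an end pair by Lemma 2.

The measure $\nu'=p_1\delta_{h_1}+p_2\delta_{h_2}$ satisfies $(v,M_{\nu'}v)=\Lambda\|v\|^2$ and $\|M_{\nu'}\|\le\Lambda$. Hence $M_{\nu'}v=\Lambda v$. Finally, by the equality case of (4),
$$\mathcal Q_k(u_{h_1},u_{h_2})\le\sum_ip_i\big(Q_{h_i}(u_{h_i})+k^2\|u_{h_i}-v\|^2\big)=k^2(1-\Lambda)\|v\|^2<0.\qquad∎$$

### Part 3: optimality of the slabs

The end pair $(0,L)$ with $u_1=0$ and $u_2=1$ shows that $k_*^2\ge\alpha/(1-c)>\alpha$. Lemma 1 and Proposition 1 show that, for $k>\sqrt\alpha$,
$$\Lambda\le1\iff k\ge k_*.\tag{7}$$
Assume $k_D\geq k_*$. Inequality (3) with $k=k_*$ and the Poincaré inequality on $D$ give
$$\mathcal E_E(u)\ge(k_D^2-k_*^2)\Big\langle\int_0^L(u-\bar u)^2\Big\rangle\qquad\text{whenever }|E|=c|\Omega|.$$
Thus the slabs are solutions.

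If $k_D>k_*$ and $\lambda(E)=\lambda_0$, the eigenfunction $u$ does not depend on $y$. Neither does $m_E=-u''/(\lambda_0u)$, so $E$ is a slab by (F2).

### Part 4: sharpness

Let $0<k<k_*$. Choose an end pair and functions with $\mathcal Q_k(u_1,u_2)<0$.

Let $D\subset\mathbb R^{N-1}$ be the union of two overlapping open balls $B_1,B_2$ with fixed volumes in the ratio $p_1:p_2$, and let the overlap shrink to a point. Points have zero capacity because $N-1\ge2$, so $k_D\to0$. Partition $D$ into sets $D_i\subset B_i$ with $|D_i|=p_i|D|$.

Let $\phi$ be an eigenfunction for $k_D^2$ with $\langle\phi^2\rangle=1$. The Poincaré inequality on each ball shows that, up to sign, $\phi$ approaches in $L^2$ the function equal to $\sqrt{p_2/p_1}$ on $D_1$ and to $-\sqrt{p_1/p_2}$ on $D_2$.

Dilate $D$ so that $k_D=k$; this does not change averages. Set
$$E=\bigcup_i\,(0,h_i)\times D_i,\qquad u=p_1u_1+p_2u_2+\sqrt{p_1p_2}\,(u_1-u_2)\,\phi .$$
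Then $|E|=c|\Omega|$ and $\mathcal E_E(u)\to\mathcal Q_k(u_1,u_2)<0$. For a small enough overlap, $\lambda(E)<\lambda_0$. ∎

## 4. Explicit bounds (Proof of Theorem 2)

We keep the notation of Section 3 and treat the two families of end pairs separately.

### 4.1. The pairs $(0,h)$

**Lemma 3.** *If the end pair in Proposition 1 is $(0,h)$ with $h<L$, then $k_1w<3$.*

*Proof.* Normalize $u_h(h)=1$. Put $p=w/h$, $q=1-p$ and $\gamma=k_2-k_1$, and let
$$\hat u=pu_h+qu_0=\Lambda v,\qquad z=u_h-u_0=\mu R_0(\mathbb 1_{(0,h)}u_h)\ge0.$$

*Upper bound for $u_h$.* The contact conditions give $\Gamma(h)-\Gamma(0)=h\Gamma'(h)$. By (5), this reads $\int_0^hu_0u_h=h$. Since $\|R_0\|=k_2^{-2}$, we have $\int_0^hu_hz\le\mu k_2^{-2}\int_0^hu_h^2$. Therefore
$$\frac1h\int_0^hu_h^2\le\frac{k_2^2}{k_1^2}=\Big(1+\frac\gamma{k_1}\Big)^2.\tag{8}$$

*Concavity of $|\hat u'|$.* With $K=k^2/\Lambda$ and $b=k_2^2-K>0$,
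$$-u_0''+bu_0=Kpz,\qquad -u_h''+bu_h=-Kqz+\mu\mathbb 1_{(0,h)}u_h .$$
Choose $r\in(0,1)$ with $r\mu=K(p+qr)(1-r)$, and set $\xi=u_0-ru_h$. Then
$$\xi''=\big(b+K(p+qr)\big)\xi\ \text{ on }(0,h),\qquad -\xi''+b\xi\ge0\ \text{ on }(h,L).$$
The maximum principle gives $\xi\ge0$, and then $\xi'\ge0$ on $(0,h)$. So on $(0,h)$,
$$u_0\ge ru_h,\qquad |u_0'|\le r|u_h'|.$$
On this interval $-\hat u''=p(\mu-b)u_h-qbu_0$. This quantity is nonnegative at $0$, since $\hat u'(0)=0$ and $\hat u'\le0$. Hence $p(\mu-b)\ge qbr$, and
$$|\hat u'|''=-p(\mu-b)|u_h'|+qb|u_0'|\le0\quad\text{on }(0,h).$$

*Lower bound for $u_h$.* At an interior contact point $\Gamma''\le0$, so $\sigma'(h)\le0$. Lemma 2 gives $g\ge\mu/n>\mu/(k_1+k_2)=\gamma$, and therefore $|\hat u'(h)|\ge pg>p\gamma$. By concavity,
$$|u_h'(x)|\ge|\hat u'(x)|>p\gamma x/h\quad\text{on }(0,h).$$
Integrating twice, the mean of $u_h$ over $(0,h)$ exceeds $1+p\gamma h/3=1+\gamma w/3$. Comparison with (8) gives $w/3<1/k_1$. ∎

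### 4.2. The pairs $(h,L)$

Let $\ell=\min\{w,d\}$.

**Lemma 4.** *If $k_1^2w^2\ge3c(1+1/\kappa)^2$, or if $k\ell\ge100$, then $\mathcal Q_k\ge0$ for every pair $(h,L)$ with $0\le h<w$.*

*Proof.* By continuity we may assume $h>0$. Write
$$\delta=L-h,\qquad p=p_1=d/\delta,\qquad q=1-p,\qquad e=w-h=q\delta.$$
With $v=pu_1+qu_2$ and $z=u_2-u_1$,
$$\mathcal Q_k=\int_0^L\big(v'^2-\alpha v^2+pq(z'^2+k_1^2z^2)\big)+p\mu\int_h^L(v-qz)^2.\tag{9}$$
Let $T=\sqrt\alpha\tan(\sqrt\alpha h)$ and $\Xi=T/(\alpha h)\ge1$. Then $\int_0^h(v'^2-\alpha v^2)\ge-Tv(h)^2$. Since $t^{-2}+\frac13\le\sin^{-2}t\le\frac{\pi^2}4t^{-2}$ on $(0,\pi/2]$,
$$e\Big(\frac13+\frac1{\alpha hw}\Big)\le\frac1T-\frac1P=\int_h^w\frac{dx}{\sin^2(\sqrt\alpha x)}\le\frac{\pi^2e}{4\alpha hw}.\tag{10}$$

*Step 1: $\mathcal Q_k\ge0$ provided that*
$$\frac{p\mu^2w}{k_1^2}\le\lambda_0d\,\Xi-\alpha w.\tag{11}$$
Discard $z'^2$ in (9) and minimize pointwise in $z$. This gives
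$$\mathcal Q_k\ge-Tv(h)^2+\int_h^L(v'^2+bv^2),\qquad b=p\mu-\alpha-pq\mu^2/k_1^2.$$
Put $\tau=(\alpha+p\mu^2/k_1^2)/(\lambda_0d)$, so that $b\delta=\lambda_0d(1-e\tau)$. Condition (11) says that $\tau\le T/(\alpha hw)$. With (10), it yields
$$T\Big(\frac1P+\frac e3\Big)\le1-e\tau.$$
In particular $b>0$.

The function $\Psi(s)=\sqrt s\coth\sqrt s$ satisfies $0\le\Psi'\le\frac13$. Hence
$$\Psi(b\delta^2)\le\Psi(\lambda_0d\delta)\le\Psi(\lambda_0d^2)+\frac{\lambda_0de}3=\lambda_0d\Big(\frac1P+\frac e3\Big).$$
It follows that
$$\int_h^L(v'^2+bv^2)\ge\frac{b\delta}{\Psi(b\delta^2)}\,v(h)^2\ge Tv(h)^2,$$
which proves Step 1.

By (2), condition (11) holds when $k_1^2w^2\ge3c(1+1/\kappa)^2$. From now on we assume $k\ell\ge100$, so that $k_1\ell\ge99$ by (1).

*Step 2: the case $\sqrt{\lambda_0}\,\ell\le12$.* The inequality $\cot t\le1/t-t/3$ gives $P-\alpha w\ge P^2w/(3+Pw)$. The upper bound in (10), together with $\alpha hw\le\pi^2/4$, gives $Pw\le\frac{\pi^2}4(1+Pe)\,\Xi$. Therefore
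$$\lambda_0d\,\Xi-\alpha w\ge\Xi\,(P-\alpha w)\ge\frac{P^2w}{6+3Pe}.$$
We have $pe\le\ell$ and $P\ell\le12$. Also $\alpha\ell\le P$, and $\lambda_0\ell\le13P$ because $\tanh t\ge t/(1+t)$. So $\mu\ell\le14P$, and
$$p\mu^2(6+3Pe)\le42\cdot14^2\,P^2/\ell^2\le k_1^2P^2 .$$
Thus (11) holds.

*Step 3: the case $\sqrt{\lambda_0}\,\ell\ge12$.* Since $p\ge d/L\ge\ell/(2w)$, we have $\alpha/p\le5/\ell^2$. In particular $2\alpha\le k^2p$ and $4\alpha\le p\lambda_0$.

On $(h,L)$, use the original expression of $\mathcal Q_k$ and the inequality $k^2p(u_2-u_1)^2-\alpha u_2^2\ge-2\alpha u_1^2$. The contribution of this interval is at least
$$p\int_h^L(u_1'^2+bu_1^2)\ge\frac{pbP}{\lambda_0}\,u_1(h)^2,\qquad\text{where now}\quad b=\lambda_0-\frac{2q\alpha}p\ge\frac{\lambda_0}2 .$$
Here we used that $\tanh(\sqrt s\,d)/\sqrt s$ decreases in $s$. By (9), the contribution of $(0,h)$ is at least $-Tv(h)^2+pqn_1z(h)^2$. Since $v=u_1+qz$, the Cauchy–Schwarz inequality gives $\mathcal Q_k\ge0$ if
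$$\frac{\lambda_0}{pbP}+\frac q{pn_1}\le\frac1T .$$
Now
$$\frac{\lambda_0}{pb}-1=\frac{q(\lambda_0+2\alpha)}{pb}\le\frac{3q}p,\qquad \frac1{n_1}\le\frac1{k_1}+\frac1{k_1^2h},\qquad e=\frac{qd}p.$$
By (10), it is enough that $3/P+1/k_1\le d/3$ and $\alpha w\le k_1^2d$. Both hold, since $Pd\ge12\tanh12$, $k_1\ell\ge99$ and $\alpha w\le\pi^2/(4\ell)$. ∎

Under either hypothesis of Lemma 4, together with $k_1w\ge3$, Lemmas 3 and 4 exclude the conclusion of Proposition 1. Then $\Lambda\le1$, so $k\ge k_*$ by (7). With (1), this proves both bounds on $k_*$.

For $\kappa\ge1$ we have $3c(1+1/\kappa)^2<3(1+\kappa)/\kappa^2\le6$. Hence $k_*^2w^2\le9+\pi^2/16<\pi^2$.

### 4.3. Thin slabs are not optimal

We use the second variation, as in [8]. Let $k=k_D$, and let $\phi$ be a corresponding eigenfunction with $\langle\phi^2\rangle=1$; it is bounded. Take a Lipschitz function $Y$ with $Y(w)=1$, and put $B=Q_w(Y)+k^2\int Y^2>0$. The set $E=\{x<w+\epsilon\phi(y)\}$ has measure $c|\Omega|$, and
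$$\mathcal E_E(U+\epsilon sY\phi)=\epsilon^2\big(s^2B-2\mu s+\mu P\big)+o(\epsilon^2).$$
Choosing $s=\mu/B$, we see that
$$\text{the slabs do not solve (P) if }B<\mu/P.\tag{12}$$

Take $Y=1$ on $(0,w)$ and $Y=e^{-\sqrt{k^2+\lambda_0}\,(x-w)}$ on $(w,L)$. With $\vartheta=\sqrt\alpha\,w$,
$$B\le(k^2-\alpha)w+k+\sqrt{\lambda_0},\qquad \frac\mu P\ge\sqrt\alpha\cot\vartheta+\sqrt{\lambda_0}.$$
So (12) applies if $k^2w^2+kw<\vartheta^2+\vartheta\cot\vartheta$. The right side is at least $\vartheta^2+\cos\vartheta\ge1$, and the left side is less than $1$ when $kw\le3/5$. ∎

## 5. Uniqueness of the transition (Proof of Theorem 3)

Fix $D$ and $\kappa_1$. In this section, constants depend only on $D$ and $\kappa_1$. Let $w_-=3/(5k_D)$. By Theorem 2, the slabs are not solutions when $w\le w_-$. There is also a constant $w_+$ such that they are the only solutions when $w\ge w_+$ and $\kappa\ge\kappa_1$.

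**Proposition 2.** *There is a constant $L_0$ with the following property. Let $L\ge L_0$, $\kappa\ge\kappa_1$ and $w_-\le w'<w\le w_+$, with $w<L/(1+\kappa)$. If (P) has a solution other than a slab for $c=w/L$, then the slabs are not solutions for $c=w'/L$.*

Theorem 3 follows by taking for $c_*$ the supremum of the values of $c$ for which (P) has a solution other than a slab. The case $c=c_*$ follows by continuity, and the assertion about the sets $I\times D$ follows from (F2).

For the last statement, take $\kappa_1=1$ and $\kappa_0=\max\{1,L_0/w_-\}$. If $L<L_0$ and $\kappa\ge\kappa_0$, then $w<w_-$ for every admissible $c$, so $c_*=1/(1+\kappa)$ works.

To prove Proposition 2, we compress a competitor in the $x$ direction. The gain is proportional to its transverse energy. We must bound all the errors by the same quantity, even when the competitor is close to a slab or $\lambda_0$ is close to zero. By (1), in the present range,
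$$\alpha\le\mu\le C\alpha\le C,\qquad \mu/C\le P\le C\mu,\qquad U\le C.$$

### Part 1: choice of a competitor

If $\lambda^*(c)=\lambda_0$, take the solution given by the hypothesis. Otherwise, use (F1) to choose a solution of smaller volume whose eigenvalue equals $\lambda_0$. In both cases the eigenfunction depends on $y$, by (F2).

Rearrange it in $x$. By (F3) and optimality, the result is again the eigenfunction of a solution, and $\int|\nabla_yu|^2$ is unchanged. We obtain a positive function $u$, nonincreasing in $x$, with
$$-\Delta u=\lambda_0m_Eu,\qquad E=\{u>t\}=\{x<h(y)\},\qquad V:=\langle h\rangle\le w.$$
Normalize $\bar u(w)=1$ and put
$$z=u-\bar u,\qquad Z(y)=\sup_x|z(x,y)|,\qquad\eta=h-w,\qquad\varepsilon^2=\frac1{\mu^2}\Big\langle\int_0^L|\nabla_yu|^2\Big\rangle>0.$$

The Harnack inequality for Neumann problems and the monotonicity of $u$ give
$$u\le C,\qquad \bar u(x)/C\le u(x,y)\le C\bar u(x).$$
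The right side of the equation for $z$ is bounded by $C\mu$ and has zero mean on each cross-section. On such functions, the Neumann heat semigroup of $\Omega$ decays exponentially in $L^\infty$, uniformly in $L$, because that of $D$ does. Hence $Z\le C\mu$.

Testing the equation against $U$ gives $\langle\int_w^hUu\,dx\rangle=0$; integrals from $w$ to $h$ are oriented. Since $\bar u$ is nonincreasing and $\bar u(w)=1$, we have $\int_w^h(1-U\bar u)\ge\int_w^h(1-U)\ge0$ for each $y$. Therefore
$$\Big\langle\int_w^h(1-U)\Big\rangle+(w-V)\le\Big\langle\int_w^hUz\Big\rangle\le C\langle|\eta|Z\rangle.\tag{13}$$

### Part 2: $h$ is bounded by a constant

Since $\langle h\rangle\le w$, we have $u(w,y)\le t$ for some $y$. So $t\ge\max\{1/C,\,1-C\mu\}$. If $h(y)>X$ for some $y$, then $u(X,y)>t$, and thus
$$\bar u(X)\ge\max\{1/C,\ 1-C\mu\}.\tag{14}$$
Integrating the equation gives $\int_0^L\bar u=(1+\kappa)\langle\int_0^hu\rangle\le C(1+\kappa)$. Thus (14) forces $X\le C(1+\kappa)$, which suffices when $\kappa$ is bounded.

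Suppose now that $\kappa$ is large, so that $\mu\le C/\kappa$ by (1). Since $\langle|\eta|\rangle\le2w$, the right side of (13) is at most $C\mu$. Hence $V\ge w/2$, and
$$(1-U(x))\,\langle(h-x)_+\rangle\le C\mu\qquad\text{for }x>w.$$
We have $U''\le\lambda_0$ on $(w,L)$ and $P\ge\kappa w\lambda_0$. So $1-U(w+s)\ge Ps/2$ for $0\le s\le\kappa w$. Consequently there is a constant $X_0>w$ with $\langle(h-X_0)_+\rangle\le w/4$. For $x\ge X_0$,
$$-\bar u'(x)=\mu\Big\langle\int_0^{\min\{x,h\}}u\Big\rangle-\lambda_0\int_0^x\bar u\ge\mu\Big(\frac{tw}4-\frac{Cx}\kappa\Big).$$
Thus $-\bar u'\ge\mu/C$ on $[X_0,\kappa/C]$. As $\bar u(X_0)\le1$, this contradicts (14) for a suitable constant $X$, once $\kappa$ exceeds a constant.

In all cases $h\le X$ for a constant $X>w_+$. We require $L_0\ge2X+2$.

### Part 3: quadratic estimates

On $[0,X]$ we have $U\ge1/C$ and $|1-U(x)|\ge\mu|x-w|/C$. So (13) and the Cauchy–Schwarz inequality give
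$$\mu^2\langle\eta^2\rangle\le C\langle Z^2\rangle.$$
Testing the equation against $z$ then gives
$$\Big\langle\int_0^L|\nabla z|^2\Big\rangle=\Big\langle\int_0^LW_wz^2\Big\rangle+\mu\Big\langle\int_w^huz\Big\rangle\le C\Big\langle\int_0^Lz^2\Big\rangle+C\langle Z^2\rangle .$$
For every $s>0$, we have $Z^2\le s\int z_x^2+C_s\int z^2$. The Poincaré inequality on $D$ gives $\langle\int z^2\rangle\le C\mu^2\varepsilon^2$. With $\zeta=z/\mu$, we conclude that
$$\langle\eta^2\rangle+\Big\langle\sup_x\zeta^2\Big\rangle+\Big\langle\int_0^L\big(|\nabla\zeta|^2+\zeta^2\big)\Big\rangle\le C\varepsilon^2.\tag{15}$$

Write $\bar u=U(1+\mu\chi)$. Then $\chi(w)=0$ and $(U^2\chi')'=-U\langle(\mathbb 1_E-\mathbb 1_{\{x<w\}})u\rangle$. With the Neumann conditions, this gives
$$\chi'=0\ \text{ on }(X,L),\qquad|\chi|+|\chi'|\le C\langle|\eta|\rangle\le C\varepsilon\ \text{ on }(0,X).\tag{16}$$

For $x>X$ we have $\Delta\zeta=\lambda_0\zeta$. Expand $\zeta$ in the nonconstant Neumann eigenfunctions of $D$. Each coefficient is a multiple of $\cosh(s(L-x))$ with $s\ge k_D$. Comparing with the integral over $(X,X+1)$ and using (15),
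$$\big\langle|\nabla_y\zeta|^2+\zeta^2\big\rangle(L)\le Ce^{-k_DL}\varepsilon^2.\tag{17}$$

### Part 4: compression

Let $\theta=w'/w\in[w_-/w_+,1)$ and $\tilde L=L/\theta$. A tilde will mark the quantities attached to the interval $(0,w)$ inside $(0,\tilde L)$.

The change of variable $x\mapsto\theta x$ turns $E$ into a subset of $\Omega$ of measure at most $w'|D|$. The slab of thickness $w'$ in $\Omega$ has eigenvalue $\tilde\lambda_0/\theta^2$. It is therefore enough to find $\tilde u$ such that
$$J:=\frac1{\tilde\mu^2}\Big\langle\int_0^{\tilde L}\big(\tilde u_x^2+\theta^2|\nabla_y\tilde u|^2-\tilde\lambda_0m_E\tilde u^2\big)\Big\rangle<0 .$$

We first compare the two one-dimensional profiles. Differentiate the equation for $\lambda_0$ in $L$ at fixed $w$, and use $|U'|\ge\lambda_0U(L)(L-x)$ on $(w,L)$:
$$0<\frac{\partial\alpha}{\partial L}=\frac{\alpha\lambda_0U(L)^2}{\int_0^LU'^2}\le\frac{3\alpha}{\lambda_0d^3}\le\frac3{wd^2}.$$
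Thus, with $\rho=(1-\theta)/L$, we have $0\le\tilde\mu-\mu\le C\rho$.

On $[0,X]$, the function $U$ is determined by $\alpha$, $\kappa$ and $w$ through an initial value problem and the normalization $U(w)=1$. The functions $U$ and $U'$ depend smoothly on $\alpha$, with uniform bounds, as long as $\sqrt\alpha\,w\le\arctan\kappa_1^{-1/2}$. Moreover $U'=0$ for $\alpha=0$. So $U$ and $U'/\mu$ are uniformly Lipschitz in $\alpha$. It follows that, on $[0,X]$,
$$|\tilde U-U|\le C\rho,\qquad\Big|\frac{\tilde U^2-1}{\tilde\mu}-\frac{U^2-1}\mu\Big|\le C\rho\,|x-w|.\tag{18}$$

Extend $\chi$ and $\zeta$ to $x>L$ by their values at $x=L$. Set $\tilde\psi=\tilde U\chi+\zeta$ and $\tilde u=\tilde U+\tilde\mu\tilde\psi$. Using (1) for $\tilde U$ and $\langle\zeta\rangle=0$, we find
$$\begin{aligned}J={}&\int_0^X\tilde U^2\chi'^2+\Big\langle\int_0^{\tilde L}\big(\zeta_x^2+\theta^2|\nabla_y\zeta|^2-\tilde W_w\zeta^2\big)\Big\rangle\\&-\Big\langle\int_w^h\Big(\frac{\tilde U^2-1}{\tilde\mu}+2\tilde U\tilde\psi+\tilde\mu\tilde\psi^2\Big)\Big\rangle+\frac{w-V}{\tilde\mu}.\end{aligned}$$
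For $\theta=1$ this expression equals $\mu^{-2}\mathcal E_E(u)=0$. We compare the two expressions term by term.

- The factor $\theta^2$ contributes $-(1-\theta^2)\varepsilon^2$ on $(0,L)$.
- The interval $(L,\tilde L)$ contributes at most $C(1-\theta)Le^{-k_DL}\varepsilon^2$, by (17).
- The last term does not increase, since $\tilde\mu\ge\mu$ and $V\le w$.
- All other changes are at most $C\rho\varepsilon^2$, by (15), (16), (18) and $|\eta|\le X$.

Therefore
$$J\le-(1-\theta)\,\varepsilon^2\Big(1-\frac CL-CLe^{-k_DL}\Big),$$
which is negative for $L\ge L_0$ if $L_0$ is large enough. ∎

## 6. Applications

### 6.1. Convex cross-sections and orthotopes

**Corollary 1.** *Let $\kappa\ge1$ and $c\in(0,\frac1{1+\kappa})$. The slabs are the only solutions of (P) in each of the following cases:*

1. *$D$ is convex and $cL\ge\operatorname{diam}D$;*
2. *$\Omega=\prod_{i=1}^N(0,L_i)$ with $L=L_1\ge L_2\ge\dots\ge L_N$, and $cL_1\ge L_2$.*

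*Proof.* In the first case $k_D\ge\pi/\operatorname{diam}D$, by the Payne–Weinberger inequality [15]. In the second, $k_D=\pi/L_2$. Apply Theorem 2. ∎

### 6.2. Periodic environments

**Corollary 2.** *Let $\kappa$, $c$ and the $L_i$ be as in Corollary 1(2). Consider the periodic principal eigenvalue in the cell $\prod_i(-L_i,L_i)$, among sets of volume fraction $c$. Its minimizers are exactly the translates of $\{|x_1|<cL_1\}$.*

*Proof.* Use the symmetric decreasing rearrangement on the circle in the variable $x_1$ in Lemma 1. This gives (3) on the cell. The transverse torus has spectral gap $\pi^2/L_2^2>k_*^2$. As in Section 3, Part 3, the layer is a minimizer, and every minimizer depends on $x_1$ only.

The eigenfunction of a minimizer then rearranges to a multiple of $U(|x_1|)$, with equality in the Pólya–Szegő inequality. Since $U'\neq0$ on $(0,L_1)$, the eigenfunction is a translate of this function [9]. ∎

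### 6.3. A second transition for small $\kappa$

Let $k=k_D$. In (12), take $Y=e^{k(x-w)}$ on $(0,w)$ and $Y=1$ on $(w,L)$. Then $B\le k+(k^2+\lambda_0)d$, while $\mu/P\ge1/d$. So the slabs are not optimal if
$$kd+k^2d^2+\lambda_0d^2<1.$$
As $c\to1/(1+\kappa)$, we have $d\to\kappa L/(1+\kappa)$, and $\lambda_0\to0$ by (2).

Suppose that $k_DL>200$ and $\kappa k_DL\le3/5$. By Theorem 2, the slabs are not solutions for small $c$, and they are the only solutions for $c=1/2$. By the computation above, they are again not solutions for $c$ close to $1/(1+\kappa)$. A single threshold is therefore impossible in this range, and the lower bound on $\kappa$ in Theorem 3 is necessary.
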